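\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\text{\upshape\textsc{opt}}}
\newcommand{\Count}{\textsf{count}}
\newcommand{\recSum}{\textsf{recSum}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal Linear Multiset Sketches: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{linear multiset sketch} compresses an integer vector $v$ by a random linear map so that $v$ can be recovered exactly when it has at most $n$ non-zero entries, each of bounded size. Klausen, Pagh, and Walzer recently showed that such a sketch can combine space within a factor $1+\eps$ of optimal, constant update time, linear decoding time, and failure probability $n^{-c}$, all with explicit hash functions. Their Stuffed IBLT uses three nested partitions of the keys and builds on several substantial earlier theorems.

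We give a short, self-contained proof of their theorem, with a better dependence of the running times on $\eps$. It uses one partition, and its hash functions are polynomials and lookup tables. Two changes account for most of the savings. First, a cell sums the reciprocals $1/(y-\rho)$ of its keys, so that the purity test is analysed by counting the roots of a polynomial. Second, we only ask peeling to recover most keys in expectation, which we prove directly.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $\U=\F_p$ be the universe of \emph{keys}. A vector $v\in\Z^\U$ describes a signed multiset of keys. A \emph{linear sketch} is a random homomorphism $S$ from $\Z^\U$ to a finite abelian group. Adding $f$ copies of a key $x$ to $v$ changes $S(v)$ by $f\cdot S(e_x)$, and we call this an \emph{update}. \emph{Decoding} tries to compute $v$ from $S(v)$. It only has to work when $\|v\|_0\le n$ and $\|v\|_\infty\le L$, where $n$ is the \emph{capacity} and $L\geq 1$ is the \emph{multiplicity limit}. We call such vectors \emph{valid}. By linearity, it does not matter whether $v$ was valid at earlier times.

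We use the model of Klausen, Pagh, and Walzer~\cite{KPW}: a word RAM with words of at least $\log_2p$ bits, the usual integer instructions, and constant-time field operations in $\F_p$. Space includes both $S(v)$ and the description of $S$. We write $\OPT$ for the binary logarithm of the number of valid vectors. Our goal is a simple proof of the following form of their main theorem.

\begin{theorem}[cf.\ {\cite[Theorem 1]{KPW}}]\label{thm:main}
Fix $c\ge1$. For all sufficiently large $n$, all $L$, and all primes $p\ge\max\{2L+1,n\}$, there is a linear sketch that recovers any fixed valid vector with probability at least $1-n^{-c}$ and has the following costs.
\begin{enumerate}
\item[(a)] Updates take time $\OO(c)$, decoding takes expected time $\OO(cn)$, and the space is at most
\[(1+e^{-c})\,n\,\lceil\log_2p+\log_2(2L+1)\rceil\text{ bits.}\]
\item[(b)] Alternatively, if $\eps,\kappa\in(0,1)$ are also fixed and $n\le p^{1-\kappa}$, the space is $(1+\OO(\eps/\kappa))\,\OPT$ bits, updates take time $\OO(c/\eps)$, and decoding takes expected time $\OO((c+\log(1/\eps))\,n/\eps)$.
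\end{enumerate}
The hidden constants are absolute and the update times hold in the worst case. How large $n$ must be depends only on the fixed parameters.
\end{theorem}

In part (b), the times in~\cite{KPW} are $\OO(c/\eps^3)$ and $\OO(cn/\eps^3)$. That paper also proves a lower bound for peeling-based sketches, which we do not revisit.

\subsection{Previous Work}

Algebraic sketches for sets~\cite{MTZ} are compact but need linear time per update. Hashing gives fast updates~\cite{Ganguly,EG}. In the Invertible Bloom Lookup Table (IBLT)~\cite{GM}, each key is added to a few cells, and the decoder \emph{peels}: it repeatedly finds a \emph{pure} cell, meaning one that holds a single key, and removes that key. Later variants dispense with checksums~\cite{HPW}, lower the failure probability~\cite{BKW}, or need less randomness~\cite{FLOS}.

The Stuffed IBLT~\cite{KPW} is the closest earlier work and gives the only proof of its main theorem that we know of. We keep its plan of combining spatial coupling, quotienting, shared hash functions, and a backyard, but use none of its lemmas. Table~\ref{tab:comparison} compares the two proofs.

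\begin{table}[htb]
\centering\small
\caption{How the two proofs handle each task.}\label{tab:comparison}
\begin{tabular}{lll}
\toprule
task & Stuffed IBLT~\cite{KPW} & this paper\\
\midrule
peeling & threshold theorem of~\cite{Walzer}, strengthened & direct bound for a single key\\
purity & case analysis of anomalies & roots of one polynomial\\
concentration & three partitions, negative association & one partition, Hoeffding's bound\\
hashing & highly independent functions of~\cite{CPT} & polynomials and tables\\
quotienting & multi-stage permutation of~\cite{DMPP} & one cyclic shift\\
backyard & majority of modified IBLTs~\cite{GM} & medians of counters\\
\bottomrule
\end{tabular}
\end{table}

Two other recent papers reach different trade-offs for sets. The XYZ-Sketch~\cite{XYZ} uses $(1+\eps)n\log_2|\U|$ bits and has update time $\OO(\log(1/\eps))$. It assumes random inputs, relies on~\cite{Walzer}, and has a factor $\log|\U|$ in its decoding time. Liu, Xu, Yang, and Zhou~\cite{LXYZ} get within $\OO(n)$ bits of the optimum for a wide range of parameters, with polylogarithmic update time and slightly superlinear decoding time. Neither result implies Theorem~\ref{thm:main}.

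\subsection{Technical Overview}

Most of our tools are known. We list them with their origins.

\begin{description}
\item[Spatial coupling.] Each key picks its cells within a random window. This idea comes from coding theory~\cite{KRU}, and Walzer~\cite{Walzer} developed it for hashing. We compare peeling with a random tree, as in~\cite{LMS}, and follow the tree for about $\log\log$ many levels, as in~\cite{JMT}. We solve the resulting recursion by a summation by parts, which is a special case of the potential argument of Yedla, Jian, Nguyen, and Pfister~\cite{YJNP}.

\item[Sums of reciprocals.] As in~\cite{HPW,KPW}, we test purity without a checksum field. Our cells store $\sum_y v_y/(y-\rho)$ for a random $\rho$. This is, up to sign, the logarithmic derivative of the characteristic polynomial used in~\cite{MTZ}, and such sums are familiar as syndromes of Goppa codes. We do not know of an earlier use as a purity test in an IBLT. Analysing the test along an error-free run of the decoder follows~\cite{FLOS}.

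\item[Quotienting and sharing.] We split the keys into buckets with one Feistel round, following Arbitman, Naor, and Segev~\cite{ANS}. Many buckets share one random table, which is the split-and-share trick~\cite{DR}.

\item[Backyarding.] A second sketch repairs the errors of the first~\cite{BKW,FLOS,KPW}. Ours combines the cells of~\cite{Ganguly} with the median estimate of~\cite{CCF}.
\end{description}

\subsection{Outline}

Section~\ref{sec:overview} describes the design and Section~\ref{sec:prelim} collects the standard facts we use. Section~\ref{sec:ds} builds the sketch and proves Theorem~\ref{thm:main}. It uses two lemmas whose full proofs are in the appendices: one on peeling (Appendix~\ref{app:peeling}) and, for part (b) only, one on modular division (Appendix~\ref{app:division}).

\section{Overview of our Construction}\label{sec:overview}

\paragraph{Step 1: Recovering Most of a Bucket.}
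We first build a sketch of capacity $k\approx n^\gamma$, for a small constant $\gamma$. It has only slightly more than $k$ cells and makes $\OO(k^{2/3})$ errors in expectation. It may use a random table with $k^3$ entries, so full randomness is easy to simulate.

\paragraph{Step 2: Splitting and Sharing.}
We distribute the keys over $n^{1-\gamma}$ buckets. Within a bucket, a key is identified by a short quotient. In part (a), the bits this frees provide the redundancy for the purity test. In part (b), we drop most of them. The buckets form $\sqrt n$ groups with independent tables, so the total number of errors is sharply concentrated.

\paragraph{Step 3: Repairing the Errors.}
Only $n^{1-\Omega(\gamma)}$ errors remain. The backyard can therefore have polynomially many cells per error, and it needs no peeling.

\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{0,\dots,N-1\}$ and identify a prime field $\F_P$ with $[P]$. Besides $c$, the construction has two fixed parameters $\delta,\gamma\in(0,\frac1{10}]$, from which we derive
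\[
d=16+\lceil4\ln(1/\delta)\rceil\qquad\text{and}\qquad \ell=\lceil8(c+2)/\gamma\rceil .
\]
Throughout, $n$ is sufficiently large. Hidden constants in running times are absolute. Other asymptotic notation in the proofs may depend on the fixed parameters, but never on $p$ or $L$. When counting space, a \emph{word} is $\lceil\log_2p\rceil$ bits.

We use Hoeffding's inequality~\cite{Hoeffding}: a sum of $G$ independent variables with values in $[0,M]$ exceeds its mean by $\Delta$ with probability at most $\exp(-2\Delta^2/(GM^2))$. Part (b) also uses two classical facts~\cite{HW}. The interval $[N,2N]$ contains $\Omega(N/\log N)$ primes (Chebyshev). For every real $\theta$ and integer $s\ge1$, one of $\theta,2\theta,\dots,s\theta$ is within $1/s$ of an integer (Dirichlet).

\subsection{Hash Functions}

A \emph{universal} hash function into $[R]$ is $x\mapsto((ax+b)\bmod p)\bmod R$ for uniformly random $a,b\in\F_p$ with $a\ne0$. Two distinct keys collide with probability at most $1/R$~\cite{CW}. The values of a uniformly random polynomial of degree less than $2\ell$ over $\F_p$ are uniform and $2\ell$-wise independent. For these we need the usual moment bound.

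\begin{lemma}\label{lem:moment}
If $X$ is a sum of $2\ell$-wise independent indicators and $\mu=\E X$, then $\E(X-\mu)^{2\ell}=\OO((1+\mu)^\ell)$.
\end{lemma}
\begin{proof}
Expand the power into products of centred indicators $X_i-\E X_i$. A product in which some index occurs exactly once has mean zero. Any other product involves $j\le\ell$ distinct indices, and its mean is at most the product of the corresponding $j$ values $\E X_i$. Each set of indices arises from $\OO(1)$ products, so the total is $\OO(\sum_{j\le\ell}\mu^j)$.
\end{proof}

\section{The Data Structure}\label{sec:ds}

\subsection{A Sketch with a Purity Test}\label{sec:bucket}

Suppose that each key $y$ uses a set $H_y$ of cells. Call a key \emph{stuck} if it belongs to a set of keys in which no cell is used by exactly one key. Peeling ends when no cell is pure, so every key it leaves behind is stuck. We prove the following lemma in Appendix~\ref{app:peeling}.

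\begin{lemma}[Peeling]\label{lem:peeling}
For all large $k$ there are $m\le(1+4\delta)k$ and a distribution $\D$ on subsets of $[m]$ of size at most $d$ with the following property. If at most $k$ keys draw their sets independently from $\D$, then each key is stuck with probability $\OO(k^{-1/3})$.
\end{lemma}

The \emph{Bucket-Sketch} has capacity $k$ and keys in $[u]$. It works modulo a prime $P$ with $uk^3\le P\le p$. Its \emph{seed} takes $\OO(k^3)$ words and has three independent parts:
\begin{itemize}
\item a universal hash function $\varphi\colon[u]\to[k^3]$,
\item a table of $k^3$ independent samples from $\D$, whose entry number $\varphi(y)$ we take as $H_y$,
\item a uniformly random $\rho\in\F_P\setminus[u]$.
\end{itemize}
For $v\in\Z^{[u]}$, cell $i\in[m]$ stores
\[
\Count=\sum_{y\,:\,i\in H_y}v_y \bmod (2L+1)
\qquad\text{and}\qquad
\recSum=\sum_{y\,:\,i\in H_y}\frac{v_y}{y-\rho}\in\F_P .
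\]
Both fields are linear in $v$. We always read $\Count$ as an integer in $[-L,L]$.

\paragraph{Decoding.}
To \emph{test} a cell, reject it if $\recSum=0$. Otherwise compute $y^*=\rho+\Count/\recSum$ in $\F_P$, and accept if and only if $y^*\in[u]$.

The decoder keeps a queue that initially holds all cells, and tests them one by one. On acceptance it outputs $(y^*,\Count)$, subtracts $\Count$ copies of $y^*$ from the sketch, and appends the cells of $H_{y^*}$ to the queue. It stops when the queue is empty or after $k$ acceptances. It therefore makes at most $m+dk$ tests on any input. Let $\hat v$ be the vector described by its output.

\paragraph{Analysis.}
Assume that $\|v\|_0\le k$, that $\|v\|_\infty\le L$, and that $P$ divides no non-zero entry of $v$. Consider the \emph{ideal run} of the decoder, in which exactly the pure cells are accepted and yield their key and its multiplicity. This run does not depend on $\rho$. With probability at least $1-1/k$, the function $\varphi$ is injective on the support of $v$, and then the sets $H_y$ of these keys are independent samples from $\D$. By Lemma~\ref{lem:peeling}, the ideal run misses $\OO(k^{2/3})$ keys in expectation.

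Now fix $\varphi$ and the table. Consider one test of the ideal run, and let $C$ be the set of keys remaining in the tested cell. If $C=\emptyset$, the real test rejects. If $C=\{y\}$, it accepts and outputs $(y,v_y)$. Suppose that $|C|\ge2$ and that the real test accepts with some $y^*\in[u]$. Then $\rho$ is a zero of the rational function
\[
\sum_{y\in C}\frac{v_y}{y-Z}-\frac{\Count}{y^*-Z}\in\F_P(Z).
\]
This function is non-zero, since it has a pole at every $y\in C\setminus\{y^*\}$. Its numerator has degree at most $k$. Over all choices of $y^*$, at most $uk$ of the $P-u$ values of $\rho$ are therefore bad, so the test errs with probability $\OO(k^{-2})$. A union bound over the $\OO(k)$ tests shows that the real run equals the ideal run with probability $1-\OO(1/k)$. Since always $\|v-\hat v\|_0\le2k$, we obtain the following.

\begin{lemma}[Bucket-Sketch]\label{lem:bucket}
The Bucket-Sketch has at most $(1+4\delta)k$ cells, and its decoder outputs at most $k$ pairs. An update takes $\OO(d)$ steps and one division in $\F_P$. Decoding takes $\OO(dk)$ steps and divisions. If $\|v\|_0\le k$, $\|v\|_\infty\le L$, and $P$ divides no non-zero entry of $v$, then $\E\|v-\hat v\|_0=\OO(k^{2/3})$.
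\end{lemma}

\subsection{A Sketch using Partitioning and Shared Seeds}\label{sec:main-sketch}

The \emph{Main-Sketch} consists of $B$ Bucket-Sketches of capacity $k$ with keys in $[u]$, where
\[
B=\lceil n^{1-\gamma}\rceil,\qquad k=\lceil(1+\delta)n/B\rceil,\qquad u=\lceil p/B\rceil .
\]
It has at most $(1+4\delta)kB\le(1+6\delta)n$ cells. From $k\le2n^\gamma$ and $u\le2p/B$ we get
\begin{equation}\label{eq:room}
2uk^3\le32\,p\,n^{4\gamma-1}\le p .
\end{equation}

Let $F$ be a random polynomial of degree less than $2\ell$ over $\F_p$. A key $x$ is stored as its \emph{quotient} $y=\lfloor x/B\rfloor$ in bucket $b=(x+F(y))\bmod B$. To decode, we decode all buckets and translate each output back through $x=yB+((b-F(y))\bmod B)$. Outputs with $x\ge p$ are discarded.

We draw $G=\lceil\sqrt n\,\rceil$ independent seeds, and bucket $b$ uses seed number $b\bmod G$. The seeds occupy $\OO(Gk^3)=\OO(n^{0.8})$ words. Each seed comes with its own modulus $P\in[uk^3,p]$. We allow $P$ to be random, provided that it is \emph{admissible}: it divides any fixed integer in $[1,L]$ with probability $\OO(k^{-2})$. In particular, $P=p$ is admissible.

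\paragraph{No Bucket Overflows.}
Fix a valid $v$ and a bucket $b$. Keys with the same quotient go to different buckets. Hence the number $X$ of support keys in bucket $b$ is a sum of indicators, one for each quotient $y$, and the indicator for $y$ depends only on $F(y)$. A key lands in $b$ with probability at most $\lceil p/B\rceil/p\le1/B+1/p$. Thus $\E X\le n/B+1$ and $k-\E X=\Omega(k)$. Lemma~\ref{lem:moment} and Markov's inequality give
\[\Pr[X>k]=\OO(k^{-\ell})=\OO(n^{-c-2}).\]
So with probability $1-\OO(n^{-c-1})$, no bucket has more than $k$ keys.

\paragraph{The Number of Errors.}
Fix such an $F$. In any bucket, $P$ divides a non-zero multiplicity with probability $\OO(1/k)$, and there are never more than $2k$ wrong coordinates. By Lemma~\ref{lem:bucket}, the expected number of wrong coordinates over all buckets is $\OO(Bk^{2/3})=\OO(n^{1-\gamma/3})$.

Group the buckets by their seed. The error counts of the $G$ groups are independent, and each is at most $2k\lceil B/G\rceil=\OO(\sqrt n)$. By Hoeffding's inequality, their sum exceeds its mean by $n^{0.8}$ with probability $\exp(-\Omega(n^{0.1}))$. We have shown the following.

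\begin{lemma}[Main-Sketch]\label{lem:main}
The Main-Sketch has at most $(1+6\delta)n$ cells and needs $o(n)$ further words. An update takes $\OO(d+\ell)$ steps and one division modulo $P$. Decoding takes $\OO((d+\ell)n)$ steps and $\OO(dn)$ such divisions, and outputs $\OO(n)$ pairs. For valid $v$, the output satisfies $\|v-\hat v\|_0\le n^{1-\gamma/4}$ with probability $1-\OO(n^{-c-1})$.
\end{lemma}

\subsection{The Backyard}

The \emph{Backyard} sketches a vector $z\in\F_p^\U$. It has $2\ell+1$ rows of $R=\lceil n^{1-\gamma/8}\rceil$ cells, and each row $j$ has an independent universal hash function $h_j\colon\U\to[R]$. Cell $i$ of row $j$ stores the \emph{count} $\sum z_x$ and the \emph{key sum} $\sum z_xx$. Both sums are taken in $\F_p$, over the keys $x$ with $h_j(x)=i$.

To decode, let every cell with non-zero count propose a \emph{candidate}, namely its key sum divided by its count. Remove duplicates by sorting. For each candidate, report the median of the counts in its $2\ell+1$ cells as its multiplicity.

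\begin{lemma}[Backyard]\label{lem:backyard}
The Backyard uses $o(n)$ words, has update time $\OO(\ell)$, and decodes in time $o(n)$. It recovers any fixed $z$ with $\|z\|_0\le n^{1-\gamma/4}$ with probability $1-\OO(n^{-c-1})$.
\end{lemma}
\begin{proof}
The resource bounds follow from $\ell^3R\log n=o(n)$. Call row $j$ \emph{noisy} for $x$ if $h_j(x)=h_j(x')$ for some $x'\ne x$ in the support of $z$. For fixed $x$, the rows are noisy independently, each with probability at most $n^{-\gamma/8}$. So $\ell$ or more rows are noisy with probability at most $2^{2\ell+1}n^{-\gamma\ell/8}=\OO(n^{-c-2})$. We apply this bound twice.

First, except with this probability, a key in the support has a row that is not noisy, and so it becomes a candidate. Second, the candidate $x$ proposed by a given cell of row $j$ depends only on $h_j$. Condition on $h_j$. Except with the same probability, at least $\ell+1$ of the other $2\ell$ rows are not noisy for $x$, and then the median is $z_x$. A union bound over these $\OO(n)$ events finishes the proof.
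\end{proof}

\subsection{The Final Sketch, Proof of Theorem~\ref{thm:main}}

Part (b) uses moduli other than $p$, and the model does not provide division for them. The next lemma, proved in Appendix~\ref{app:division}, fills this gap.

\begin{lemma}[Division]\label{lem:division}
Let $P$ be prime and $s\ge4$. Given tables with $\OO(s^2)$ entries, inverses in $\F_P$ can be computed with $\OO(1+\log P/\log s)$ operations. All entries and operands are integers of $\OO(\log(Ps))$ bits.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We store $v$ in a Main-Sketch and $v\bmod p$ in an independent Backyard. To decode, we obtain $\hat v$ from the Main-Sketch and subtract it from the Backyard, in time $\OO(\ell n)$. The Backyard now holds $z=(v-\hat v)\bmod p$, which is independent of its hash functions. By Lemmas~\ref{lem:main} and~\ref{lem:backyard}, it returns $z$ except with probability $\OO(n^{-c-1})\le n^{-c}$. We add $\hat v$ and $z$ modulo $p$ with a hash table, in expected time $\OO(n)$. The sum determines $v$ because $2L+1\le p$.

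The cells of the Main-Sketch are packed into an array, with $\lceil\log_2(P(2L+1))\rceil$ bits each for the largest possible $P$. Everything else takes $o(n\log p)$ bits. It remains to choose the parameters.

\emph{Part (a).} Take $\gamma=1/10$, $\delta=e^{-c}/10$, and $P=p$. Then $d$ and $\ell$ are $\OO(c)$, which gives the time bounds. There are at most $(1+0.6e^{-c})n$ cells, which gives the space bound.

\emph{Part (b).} Take $\gamma=\delta=\eps/10$, and let $\Lambda=\log_2(2Lp/n)\ge\kappa\log_2p$. There are at least $\binom pn(2L)^n$ valid vectors, so $\OPT\ge n\Lambda$. We choose the modulus as follows.
\begin{itemize}
\item If $p>n^{1/\eps}$, take $P=p$. A cell has at most $\Lambda+\log_2n+2$ bits.
\item If $p\le n^{1/\eps}$, let $P$ be a uniformly random prime in $[uk^3,2uk^3]$, drawn independently for each seed. By~\eqref{eq:room}, we have $P\le p$, and a cell has at most $\Lambda+4\gamma\log_2n+7$ bits. An integer in $[1,L]$ has at most $\log_2p$ prime factors, so $P$ divides it with probability $\OO(\log^2p/k^3)=\OO(k^{-2})$. Hence $P$ is admissible. Lemma~\ref{lem:division} with $s=\lceil n^{1/10}\rceil$ gives division in time $\OO(1/\eps)$, using $\OO(Gs^2)=o(n)$ words for all seeds together.
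\end{itemize}
In both cases the space is at most
\[
(1+6\delta)\,n\,(\Lambda+\eps\log_2p+7)+o(n\log p)\le(1+\OO(\eps/\kappa))\,\OPT .
\]
Finally, $d=\OO(\log(2/\eps))$ and $\ell=\OO(c/\eps)$. So updates take time $\OO(d+\ell+1/\eps)=\OO(c/\eps)$, and decoding takes expected time $\OO((\ell+d/\eps)n)=\OO((c+\log(1/\eps))n/\eps)$.
\end{proof}

\section{Conclusion}

A bucket only needs to be decoded well on average. Independent seeds turn this into a high-probability bound, and a simple backyard removes the remaining errors. The construction is still asymptotic, and two questions raised in~\cite{KPW} apply to it as well.
\begin{enumerate}
\item Can a sketch with these guarantees be practical? Our threshold on $n$ is very large.
\item Can constant-time division in $\F_p$ be avoided? Lemma~\ref{lem:division} removes this assumption when $p\le n^{\OO(1)}$, but not for larger universes.
\end{enumerate}

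\appendix

\section{Peeling at High Densities}\label{app:peeling}

We prove Lemma~\ref{lem:peeling}. Set
\[
\alpha=\frac1{1+\delta},\qquad w=\lceil2d/\delta\rceil,\qquad T=\lceil w/\delta\rceil,\qquad W=\lceil(1+\delta)^2k/T\rceil .
\]
Only $W$ depends on $k$. Arrange the cells in \emph{segments} $1,\dots,T+w-1$ of $W$ cells each, so that $m\le(1+\delta)TW\le(1+4\delta)k$. A \emph{pattern} consists of a \emph{position} $t\in\{1,\dots,T\}$ and a $d$-tuple of cells from the segments $t,\dots,t+w-1$. Each key draws a uniformly random pattern and uses the cells that occur in it. This defines $\D$.

Fix one key, the \emph{root}. If the root is stuck, it stays stuck when keys are added. A Poisson variable with mean $\alpha TW\ge(1+\delta)k$ is below $k$ with probability $\OO(1/k)$. At this additive cost, we may assume that the number of other keys has this Poisson distribution. Each pattern is then drawn by an independent Poisson number of them, with mean $\nu=\alpha W/(wW)^d$.

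\paragraph{A Random Tree.}
For $r\ge1$, define a random tree with alternating key and cell nodes. Its root is a key with a uniformly random pattern, whose $d$ cells are its children and form level $0$. Cells on level $r$ are leaves, and the other cells are \emph{inner}. Consider an inner cell $i$. For every pattern and every coordinate in which that pattern has the entry $i$, give $i$ an independent Poisson number, with mean $\nu$, of child keys with that pattern. The other $d-1$ entries become the children of such a key, on the next level.

Thus an inner cell in segment $s$ has a Poisson number of child keys, with mean $\nu d(wW)^{d-1}=d\alpha/w$, for each position $t\in\{1,\dots,T\}$ with $s-w<t\le s$. Their children are independent and uniform in the segments $t,\dots,t+w-1$.

Call all cells on level $r$ \emph{blocked}, and call an inner cell blocked if it has a child key all of whose children are blocked. Let $\pi_j$ be the maximum, over all segments, of the probability that a cell with $j$ levels below it is blocked. It does not depend on $k$. We claim that
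\begin{equation}\label{eq:tree}
\Pr[\text{the root is stuck}]\le\pi_r+d^{2r+2}/\sqrt W .
\end{equation}

Call the tree \emph{simple} if no cell occurs in it twice. The number $N$ of cell nodes has mean at most $d^{2r+2}$. Given the shape of the tree and the segments of its cells, the cells are independent and uniform within their segments. So the tree fails to be simple with probability at most $\E\min\{1,N^2/W\}\le\E N/\sqrt W$.

Now let $\tau$ be a simple outcome with $j$ non-root keys. Their patterns are distinct. Given the pattern of the root, $\tau$ has probability $\nu^je^{-\nu M}$, where $M$ counts the pairs of a pattern and a coordinate whose entry is an inner cell of $\tau$. For the real keys, let $A_\tau$ be the event that the root has the same pattern as in $\tau$ and that the other keys using inner cells of $\tau$ have exactly these $j$ patterns, once each. Given the pattern of the root, $A_\tau$ has probability $\nu^je^{-\nu M'}$, where $M'\le M$ counts the patterns that contain an inner cell. Hence $A_\tau$ is at least as likely as $\tau$. The events $A_\tau$ are disjoint, because on $A_\tau$ a breadth-first search from the root reconstructs $\tau$.

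Suppose that $A_\tau$ holds and that the root is stuck, as witnessed by a set $K$ of keys. An inner cell whose parent is in $K$ is used by a second key of $K$, which must be one of its children. By induction from level $r$ upwards, every cell whose parent is in $K$ is blocked. In particular, the first cell of the root is blocked. Summing over all simple $\tau$ in which this cell is not blocked proves~\eqref{eq:tree}.

\paragraph{The Probabilities $\pi_j$ Tend to Zero.}
For a sequence $q\in[0,1]^\Z$ define
\[
Q_t=\frac1w\sum_{s=t}^{t+w-1}q_s,\qquad
a_t=\begin{cases}d\alpha Q_t^{d-1}&t\ge1,\\0&t\le0,\end{cases}\qquad
\lambda_s=\frac1w\sum_{t=s-w+1}^{s}a_t,\qquad
\Phi(q)_s=1-e^{-\lambda_s}.
\]
Suppose that, for all $s$, a cell in segment $s$ with $j$ levels below it is blocked with probability at most $q_s$. For a cell in segment $s$ with $j+1$ levels below it, the number of child keys whose children are all blocked is then Poisson with mean at most $\lambda_s$. (Including positions $t>T$ only increases $\lambda_s$.) By induction, $\pi_j\le\max_{1\le s<T+w}\Phi^j(\mathbf 1)_s$.

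The map $\Phi$ is monotone, and it sends non-decreasing sequences to non-decreasing sequences. So $\Phi^j(\mathbf 1)$ decreases coordinatewise to a fixed point $q$ that is non-decreasing in $s$. It suffices to show that $q=0$. Let $\bar q$ and $\lambda$ be the limits of $q_s$ and $\lambda_s$ as $s\to\infty$. Then $Q_t$ increases to $\bar q$, $a_t$ increases to $\lambda$, and
\[
\lambda=d\alpha\bar q^{\,d-1}\le d\alpha,\qquad \bar q=1-e^{-\lambda}.
\]
Assume for a contradiction that $\lambda>0$. We have $Q_{t+1}-Q_t=(q_{t+w}-q_t)/w$ and $\lambda_t-\lambda_{t-1}=(a_t-a_{t-w})/w$. Therefore
\[
\sum_{t\ge1}a_t(Q_{t+1}-Q_t)+\sum_{t\ge1}q_t(\lambda_t-\lambda_{t-1})
=\frac1w\sum_{t\ge1}\bigl(a_tq_{t+w}-a_{t-w}q_t\bigr)=\lambda\bar q,
\]
since the last sum telescopes. The first sum is a lower Riemann sum of $d\alpha z^{d-1}$ on part of $[0,\bar q]$, so it is at most $\alpha\bar q^{\,d}=\lambda\bar q/d$. The second is an upper Riemann sum of $1-e^{-z}$ on $[0,\lambda]$ with steps of length at most $\lambda/w$. It thus exceeds the integral $\lambda-\bar q$ by at most $\lambda\bar q/w$. Hence $\lambda\bar q\le\lambda\bar q/d+\lambda-\bar q+\lambda\bar q/w$, and dividing by $\lambda\bar q$ gives
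\begin{equation}\label{eq:area}
g(\lambda):=\frac1\lambda-\frac1{e^\lambda-1}\le\frac1d+\frac1w .
\end{equation}
The function $g$ is decreasing, because $g'(z)=(2\sinh(z/2))^{-2}-z^{-2}<0$. Our choice of $d$ gives $e^{d/4}\ge3d$ and $e^{d/4}\ge1/\delta$, so $e^{d/2}-1>2d/\delta$. As $\alpha\ge1/2$, we get
\[
g(\lambda)\ge g(d\alpha)\ge\frac{1+\delta}d-\frac1{e^{d/2}-1}>\frac1d+\frac\delta{2d}\ge\frac1d+\frac1w ,
\]
which contradicts~\eqref{eq:area}. So $q=0$ and $\pi_j\to0$.

\paragraph{Choosing the Depth.}
Pick $j_0$, independent of $k$, with $\pi_{j_0}\le1/d$. A cell has at most $d$ child keys in expectation, so $\pi_{j+1}\le d\pi_j^{d-1}$. This is at most $\pi_j^2$ whenever $\pi_j\le1/d$. For $r=j_0+\lceil\log_2\log_2k\rceil$ we thus have $\pi_r\le1/k$ and $d^{2r+2}=(\log k)^{\OO(1)}$. Since $W=\Omega(k)$, the bound~\eqref{eq:tree} is $\OO(k^{-1/3})$. This proves Lemma~\ref{lem:peeling}.\qed

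\section{Dividing Modulo Other Primes}\label{app:division}

We prove Lemma~\ref{lem:division}. The method is a table-driven relative of Lehmer's algorithm~\cite{Lehmer}, and a one-step version of it is folklore.

Store the inverses of all $r$ with $1\le r\le\min\{s,P-1\}$. For each $j\in[s^2]$, also store an integer $t_j\in[1,s]$ such that $t_jj/s^2$ is within $1/s$ of an integer. It exists by Dirichlet's theorem.

To invert $r$ with $s<r<P$, let $j=\lfloor s^2(P\bmod r)/r\rfloor$. The fractional part of $P/r$ is within $1/s^2$ of $j/s^2$. So $t_jP/r$ is within $2/s$ of its nearest integer $z$, and $r'=zr-t_jP$ satisfies $|r'|\le2r/s$. Moreover $r'\ne0$, because $r$ is coprime to $P$ and larger than $t_j$. As $r'\equiv zr\pmod P$, we have $r^{-1}=z\cdot(r')^{-1}$ in $\F_P$, and we continue with $|r'|$. Each step shrinks the argument by a factor of at least $s/2\ge\sqrt s$, so we reach the stored inverses after $\OO(1+\log P/\log s)$ steps.\qed

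\end{document}
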